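\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title[The number of stationary Navier--Stokes flows]{The number of stationary Navier--Stokes flows in three dimensions: a random force approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stationary Navier--Stokes equations, number of solutions, Foias--Temam theorem, Kolmogorov length, random force, Kac--Rice formula, area formula, monotone operators}
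\subjclass[2020]{Primary, 35Q30; secondary, 76D03, 35R60, 60G60, 47H05}

\begin{document}

\begin{abstract}
By a theorem of Foias and Temam (1977), the three-dimensional Navier--Stokes equations have finitely many stationary solutions for a generic force. The theorem gives no estimate of their number. We find the order of growth of the logarithm of the mean number, in the worst case over domains and mean forces. Let the fluid fill any open subset of a cube of side $L$, and let $\eta=(\nu^3/\eps)^{1/4}\le L$ be the Kolmogorov length. If an arbitrary force is perturbed by a noise of scale $\eta$, then the number $N$ of stationary solutions with dissipation rate at most $\eps$ satisfies
$$
\E N\le\exp\big(C(L/\eta)^3\big).
$$
The bound remains true when each solution is weighted by the norm of the inverse linearized operator, and it is attained, up to the value of $C$, in suitable connected domains. For a fixed nondegenerate Gaussian perturbation we show that the total number of stationary solutions has finite mean, at most $\exp(CG^{3/2}\log G)$, where $G$ is the Grashof number. Among bounds uniform in the domain, the exponent $3/2$ is optimal. The proofs rest on an exact formula of Kac--Rice type in which the Jacobian is the determinant of a contraction.
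\end{abstract}

\maketitle

\section{Introduction}

How many steady motions of a viscous fluid can be sustained by one and the same force? There is always at least one \cite{Le33}. There is only one if the viscosity is large, and there may be several if it is small \cite{Ve66}, \cite{Yu67}. In symmetric situations there may be a continuum: Taylor vortices, for instance, can be shifted along the axis. Foias and Temam \cite{FT77} proved that for an open and dense set of forces the number of solutions is finite. Their argument combines compactness with the Sard--Smale theorem and leaves open how large this number is.

To ask for a bound, one has to discount the exceptional forces in a quantitative way. We do this by adding a small random term to an arbitrary force and taking the expectation. It is not clear beforehand that the expectation is finite, because nothing in the Foias--Temam theorem controls the number of solutions near the exceptional set.

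Physical heuristics suggest an answer. A flow in a region of size $L$ is believed to have about $(L/\eta)^3$ degrees of freedom, where $\eta$ is the Kolmogorov length \cite[\S33]{LL}. If each of them admits a bounded number of equilibrium states, the number of steady flows should be at most exponential in $(L/\eta)^3$. We prove that this is true on average, and that no better bound holds for all domains. No regularity of the boundary and no pointwise bounds on the solutions are assumed.

The notation is collected in Section~\ref{s-def}. Section~\ref{s-main} contains the upper and the lower bound, followed by a comparison with earlier work. Gaussian forces and the limit of small viscosity are treated in Section~\ref{s-gauss}. In Section~\ref{s-formula} we give an exact expression for the mean number of solutions. The proofs occupy Sections~\ref{s-proof-upper}--\ref{s-proof-lower}.

\section{Basic definitions}\label{s-def}

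Let $\Omega\subset(0,L)^3$ be a non-empty open set and let $\nu>0$. We study the problem
\begin{equation}\label{eq-NS}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad \dv u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Put
$$
V=V(\Omega):=\{u\in H^1_0(\Omega;\R^3)\colon\dv u=0\},\qquad \langle u,v\rangle:=\int\nabla u:\nabla v .
$$
The elements of $V$ are extended by zero to $\R^3$. We write $\|\cdot\|$ for the norm of $V$ and $\|\cdot\|_q$ for that of $L^q$. A \emph{force} is a bounded linear functional on $V$. We denote its norm by $\|f\|_*$, and in equations we identify it with its Riesz representative in $V$. A field $f\in L^2$ defines the force $v\mapsto\int f\cdot v$.

Define $B(u,w)\in V$ by $\langle B(u,w),v\rangle:=\int(u\cdot\nabla)w\cdot v$. Integration by parts gives $\langle B(u,w),w\rangle=0$. The set of weak solutions of \eqref{eq-NS} is
$$
\cS(f):=\{u\in V\colon F(u)=f\},\qquad F(u):=\nu u+B(u,u),
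$$
see \cite[Chapter II]{Te}. Every solution satisfies
\begin{equation}\label{eq-apriori}
\nu\|u\|^2=f(u),\qquad\text{hence}\qquad\|u\|\le\|f\|_*/\nu .
\end{equation}
We have $F'(u)=\nu I+A_u$, where
\begin{equation}\label{eq-A}
\langle A_uw,v\rangle:=-\int(u\otimes w+w\otimes u):\nabla v .
\end{equation}
Since the embedding $V\subset L^4$ is compact, so are the operator $A_u$ and the map $u\mapsto B(u,u)$. We call $u$ \emph{nondegenerate} if $F'(u)$ is invertible. The \emph{sensitivity} of $u$ is
$$
\kappa(u):=\nu\,\|F'(u)^{-1}\|,
$$
with $\kappa(u):=\infty$ for degenerate $u$. The compactness of $A_u$ implies that $\kappa(u)\ge1$.

The \emph{dissipation rate} of $u$ is $\nu L^{-3}\|u\|^2$. For $\eps>0$ let $\cS(f,\eps)$ be the set of solutions with dissipation rate at most $\eps$, and put
$$
N(f):=\#\cS(f),\qquad N(f,\eps):=\#\cS(f,\eps),\qquad \eta:=(\nu^3/\eps)^{1/4}.
$$
For a Borel function $\Phi\ge0$, the set of pairs $(\nu,f)$ for which $\sum_{u\in\cS(f)}\Phi(u)$ exceeds a given number is a countable union of projections of Borel sets. Hence such sums are universally measurable, and all expectations below make sense.

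Fix a non-negative function $\phi\in C_c^\infty((0,1)^3)$ with integral $1$. For a cube $Q=x_Q+[0,\ell_Q)^3$ write
$$
\phi_Q(x):=\ell_Q^{-3}\,\phi\big((x-x_Q)/\ell_Q\big),\qquad u_Q:=\int u\,\phi_Q\in\R^3 .
$$
Given a length $h>0$, let $\cD_j$, $j\ge0$, consist of the cubes $2^{-j}h\,(k+[0,1)^3)$, $k\in\Z^3$. The members of $\bigcup_j\cD_j$ are called \emph{dyadic cubes}. Unless stated otherwise, $c$ and $C$ denote positive constants which depend on $\phi$ only and may change from line to line.

\begin{remark}\label{r-scale}
The substitution $\tilde u(x)=h\nu^{-1}u(hx)$, $\tilde f(x)=h^3\nu^{-2}f(hx)$ reduces the problem to the case $\nu=h=1$. It preserves $\kappa$, divides $L$ and $\eta$ by $h$, and takes the force density $\nu^2\phi_Q$ to $\phi_{Q/h}$.
\end{remark}

\section{Number of stationary solutions}\label{s-main}

We first say how much randomness the force should contain. For a probability density $\rho$ on $\R$ put
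$$
[\rho]:=\sum_{k\in\Z}\ \sup_{[k,k+1)}\rho .
$$
Always $[\rho]\ge1$. If $\rho$ is unimodal, comparison of the sum with the integral gives $[\rho]\le1+3\sup\rho$.

\begin{definition}\label{d-class}
A random force $f$ is \emph{of class $(h,K)$} if there are numbers $K_j\ge1$ with
$$
1+\sum_{j=0}^\infty2^{-j}\log K_j\le K
$$
such that the following holds. For every finite family $\cP$ of pairwise disjoint dyadic cubes, $f$ has the same distribution as a sum
$$
g+\nu^2\sum_{Q\in\cP}\xi_Q\phi_Q .
$$
Here the random force $g$ and all coordinates of the random vectors $\xi_Q\in\R^3$ are independent, and for $Q\in\cD_j$ each coordinate of $\xi_Q$ has a density $\rho$ with $[\rho]\le K_j$.
\end{definition}

\begin{remark}\label{r-series}
The class is preserved if any deterministic force is added to $f$. A basic example is the series
\begin{equation}\label{eq-series}
f=f_0+\sigma\nu^2\sum_{j=0}^\infty2^{-aj}\sum_{Q\in\cD_j}\zeta_Q\phi_Q ,
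\end{equation}
where $0<\sigma\le1$, $a\ge4$, and the $\zeta_Q$ are independent and uniform in $[-1,1]^3$. It is of class $(h,K)$ with $K=C(a+\log(1/\sigma))$. The random term is bounded by $C\sigma\nu^2h^{-3}$ and has continuous derivatives of all orders less than $a-3$.
\end{remark}

Our main result is the following bound. Neither the shape of $\Omega$ nor the size of the force enters it.

\begin{theorem}\label{t-upper}
Let $0<h\le L$ and let $f$ be of class $(h,K)$. Then for every $\eps>0$
\begin{equation}\label{eq-upper}
\E N(f,\eps)\le\E\sum_{u\in\cS(f,\eps)}\kappa(u)\le\exp\left(CKL^3\Big(\frac1{h^3}+\frac h{\eta^4}\Big)\right).
\end{equation}
In particular, for $h=\eta$ both expectations are at most $\exp\big(2CK(L/\eta)^3\big)$.
\end{theorem}

Together with \eqref{eq-apriori}, this shows that almost surely there are finitely many solutions and all of them are nondegenerate. By Markov's inequality, with probability at least $1-1/t$ both the number of solutions in $\cS(f,\eps)$ and their largest sensitivity are at most $t$ times the right-hand side of \eqref{eq-upper}.

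The next theorem shows that the order of the exponent cannot be lowered.

\begin{theorem}\label{t-lower}
There are absolute constants $c_1,C_1>0$ with the following property. Let $n\ge1$ be an integer and $h=L/n$. There exist a connected open set $\Omega\subset(0,L)^3$ and a field $f_0\in C_c^\infty(\Omega;\R^3)$ such that every $f\in L^2((0,L)^3;\R^3)$ with
\begin{equation}\label{eq-near}
\|f-f_0\|_{L^2(Q)}\le c_1\nu^2h^{-3/2}\quad\text{for all }Q\in\cD_0,\ Q\subset[0,L)^3,
\end{equation}
satisfies
$$
N(f)\ge2^{n^3}\qquad\text{and}\qquad\|f\|_*^2\le C_1\nu^4n^3/h .
$$
\end{theorem}

By \eqref{eq-apriori}, all solutions for such a force have dissipation rate at most $C_1\nu^3h^{-4}$. If $\sigma$ is a sufficiently small constant, then every realization of \eqref{eq-series} satisfies \eqref{eq-near}. Thus the two theorems match.

\begin{corollary}
Let $\Omega$ and $f_0$ be as in Theorem~\ref{t-lower}, let $\eps=C_1\nu^3h^{-4}$, and let $f$ be given by \eqref{eq-series} with fixed $a\ge4$ and fixed small $\sigma$. Then
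$$
c\,(L/\eta)^3\le\log\E N(f,\eps)\le C\,(L/\eta)^3,
$$
where the constants do not depend on $n$, $L$, $\nu$.
\end{corollary}

The results closest to Theorem~\ref{t-upper} are the qualitative ones of Foias and Temam \cite{FT77}, \cite{FT78} for generic forces and of Saut and Temam \cite{ST80} for generic boundary values. Recent work on steady states at large Grashof numbers, such as \cite{HJ24}, concerns their asymptotic form. We know of no earlier upper bound for their number in three dimensions beyond the range of uniqueness. The Kolmogorov length is known to govern other quantities: see Ruelle \cite{Ru82} and Lieb \cite{Li84} for characteristic exponents, and Constantin, Foias, Manley and Temam \cite{CFMT} for determining modes and attractor dimension. In three dimensions these results on the evolution problem assume that the flow is regular.

The domain in Theorem~\ref{t-lower} consists of many chambers joined by thin tubes, and it depends on $n$. We do not prove a matching lower bound for a fixed smooth domain such as a ball.

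\section{Gaussian forces}\label{s-gauss}

In this section $L=1$ and $0<\nu\le1$, and the noise is fixed once and for all. Let $\zeta$ be a centered Gaussian random element of $L^2((0,1)^3;\R^3)$. We assume that for some $\sigma>0$ and some integer $m\ge0$
\begin{equation}\label{eq-nondeg}
\E\Big(\int\zeta\cdot v\Big)^2\ge\sigma^2\|v\|^2_{H^{-m}(\R^3)}\quad\text{for all }v\in V((0,1)^3).
\end{equation}
For example, $\zeta$ may be the restriction of a homogeneous field with independent components whose spectral densities are integrable and bounded below by a multiple of $(1+|k|^2)^{-m}$. Such a field may have any prescribed finite smoothness. One may also take its solenoidal part, since this does not change the left-hand side of \eqref{eq-nondeg}.

A Gaussian force is unbounded, so there is no deterministic restriction on the dissipation rate. Nevertheless, the total number of solutions has a finite mean. We normalize $\nu=1$, so that $\|f_0\|_*$ is the Grashof number of $f_0$.

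\begin{theorem}\label{t-gauss}
Let $\nu=1$ and $G\ge2$. For every open $\Omega\subset(0,1)^3$ and every force with $\|f_0\|_*\le G$,
$$
\E N(f_0+\zeta)\le\exp\big(C_\zeta\,G^{3/2}\log G\big),
$$
where $C_\zeta$ depends on the distribution of $\zeta$ only. For all sufficiently large $G$ there are a connected $\Omega$ and a smooth $f_0$ with $\|f_0\|_*\le G$ such that
$$
\E N(f_0+\zeta)\ge\exp\big(c\,G^{3/2}\big).
$$
\end{theorem}

Our proof that the mean is finite uses the inequality $3/2<2$. The classical reduction to the lowest eigenfunctions of the Stokes operator retains about $G^6$ modes, and a bound exponential in $G^6$ cannot be integrated against a Gaussian tail. We do not know whether the factor $\log G$ is needed.

\subsection{Small viscosity}
Now we keep one force and let the viscosity tend to zero. Write $N_\nu(f)$ for the number of solutions at viscosity $\nu$, and $N_{\nu,U}(f)$ for the number of those with $\|u\|_2\le U$.

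\begin{theorem}\label{t-visc}
Let $\Omega\subset(0,1)^3$ be open, $f_0\in L^2$, $U>0$, and $f=f_0+\zeta$. Almost surely there is a finite constant $C_f$ such that for all $\nu\in(0,1]$
$$
\int_\nu^1N_s(f)\dd s\le\exp\Big(C_f\,\nu^{-3}\log\frac2\nu\Big),\qquad
\int_\nu^1N_{s,U}(f)\dd s\le\exp\Big(C_f\,\nu^{-9/4}\log\frac2\nu\Big).
$$
\end{theorem}

In the second bound the Reynolds number is at most $U/\nu$, and $9/4$ is the exponent in the Landau--Lifshitz count of degrees of freedom \cite[\S33]{LL}.

\section{General formula for the mean number of solutions}\label{s-formula}

In this section $\nu=h=1$. For a cube $Q$ put
$$
e_Q(u):=\ell_Q\int_Q|\nabla u|^2 .
$$
This is the square of a local Reynolds number. Let $\delta\in(0,1)$ be the constant of Lemma~\ref{l-mono} below, which depends on $\phi$ only. Fix a finite family $\cP$ of pairwise disjoint dyadic cubes covering $\Omega$, and consider the open set
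$$
\cC=\cC_\cP:=\{u\in V\colon e_Q(u)<\delta\ \text{ for all }Q\in\cP\}.
$$
Let $Y:=(\R^3)^\cP$. We equip $Y$ with the usual Lebesgue measure and with the scalar product
$$
(y,y')_Y:=\sum_{Q\in\cP}\ell_Q^{-1}\,y_Q\cdot y'_Q .
$$
Define $\Pi\colon V\to Y$ by $\Pi w:=(\ell_Qw_Q)_{Q\in\cP}$. Then
\begin{equation}\label{eq-Pi}
|\Pi w|_Y^2=\sum_{Q\in\cP}\ell_Q|w_Q|^2,\qquad\Pi^*y\ \text{ is the force }\ \sum_{Q\in\cP}y_Q\phi_Q .
\end{equation}
Finally, put
$$
H(u):=F(u)+2\,\Pi^*\Pi u .
$$

\begin{theorem}\label{t-formula}
The map $H$ is a diffeomorphism of $\cC$ onto an open subset of $V$. For a force $g$ and for $u\in\cC$ define
\begin{gather*}
O_g:=\{y\in Y\colon g+\Pi^*y\in H(\cC)\},\qquad u_g(y):=(H|_\cC)^{-1}(g+\Pi^*y),\\
J(u):=I-2\,\Pi H'(u)^{-1}\Pi^* .
\end{gather*}
Let $f=g+\Pi^*\xi$, where $g$ is a random force and $\xi$ is an independent random vector in $Y$ with density $\rho$. Then for every Borel function $\Phi\colon\cC\to[0,\infty]$
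\begin{equation}\label{eq-KR}
\E\sum_{u\in\cS(f)\cap\cC}\Phi(u)=\E\int_{O_g}\Phi(u_g(y))\,|\det J(u_g(y))|\;\rho\big(y-2\Pi u_g(y)\big)\dd y .
\end{equation}
Moreover, for all $u\in\cC$,
\begin{equation}\label{eq-det}
|\det J(u)|\le1\qquad\text{and}\qquad\kappa(u)\,|\det J(u)|\le3 .
\end{equation}
Here and below $\infty\cdot0=0$.
\end{theorem}

The proof is given in Section~\ref{s-proof-formula}. The bounds \eqref{eq-det} hold however large the velocity $u$ itself may be. This is why no logarithm of the Reynolds number appears in Theorem~\ref{t-upper}.

Suppose that the coordinates of $\xi$ are independent with densities $\rho_i$, and fix an integer vector $k\in Y$. Take $\Phi(u)=\kappa(u)$ if $\lfloor\Pi u\rfloor=k$ and $\Phi(u)=0$ otherwise, the integer part being taken in each coordinate. By \eqref{eq-det}, the integrand in \eqref{eq-KR} is at most
$$
3\prod_i\tilde\rho_i(y_i-2k_i),\qquad\text{where}\quad\tilde\rho_i(t):=\sup_{(t-2,t]}\rho_i .
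$$
Since $\int\tilde\rho_i\le3[\rho_i]$, we obtain the following estimate.

\begin{corollary}\label{c-box}
If the coordinates of $\xi$ are independent with densities $\rho_i$, then for every integer vector $k\in Y$
$$
\E\sum_{u\in\cS(f)\cap\cC,\ \lfloor\Pi u\rfloor=k}\kappa(u)\le3\prod_{i=1}^{3\#\cP}\big(3[\rho_i]\big).
$$
\end{corollary}

\section{Proof of Theorems~\ref{t-upper}, \ref{t-gauss} and \ref{t-visc}}\label{s-proof-upper}

\subsection{Methods of proof: adaptive partitions}

The dissipation of a solution may concentrate on a small set, so no single partition with few cubes serves all solutions. We let the partition depend on the solution and then count the partitions which can occur. This method is due to Birman and Solomyak \cite{BS67}, who used it to estimate the metric entropy of Sobolev balls.

Let $\nu=h=1$, $L\ge1$ and $D>0$, and put $M:=L^3+D$. Take $u\in V$ with $\|u\|^2\le D$. Then
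\begin{equation}\label{eq-sum-e}
\sum_{Q\in\cD_j}e_Q(u)\le2^{-j}D,\qquad j\ge0 .
\end{equation}
Start with the $\lceil L\rceil^3$ cubes of $\cD_0$ which meet $(0,L)^3$. Whenever a cube $Q$ already obtained satisfies $e_Q(u)\ge\delta$, split it into its eight children. Let $\cT(u)$ be the family of all cubes that occur, and $\cP(u)$ the family of those that are not split. By \eqref{eq-sum-e}, at most $2^{-j}D/\delta$ cubes of $\cD_j$ are split. Hence
\begin{equation}\label{eq-gen}
\#\big(\cT(u)\cap\cD_j\big)\le C2^{-j}M,\qquad j\ge0 .
\end{equation}
In particular, the process stops and $\#\cT(u)\le CM$. The cubes of $\cP(u)$ are pairwise disjoint and cover $\Omega$, and $u\in\cC_{\cP(u)}$.

By the \emph{type} of $u$ we mean the family $\cT(u)$ together with the integer vectors
$$
k_Q:=\lfloor\ell_Qu_Q\rfloor\in\Z^3,\qquad Q\in\cT(u).
$$

\begin{lemma}\label{l-types}
The fields $u\in V$ with $\|u\|^2\le D$ have at most $e^{CM}$ different types.
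\end{lemma}

\begin{proof}
List the cubes of $\cT(u)$ generation by generation, in lexicographic order within each generation, and record for each cube whether it is split. The resulting binary word has length at most $CM$ and determines $\cT(u)$. So there are at most $e^{CM}$ possible families. Fix one of them and call it $\cT$.

For $Q\in\cT\setminus\cD_0$ let $Q^-$ be the parent of $Q$. For $Q\in\cT\cap\cD_0$ let $Q^-:=Q-(1,0,0)$. If $Q^-\notin\cT$, then $u=0$ on $Q^-$, and we put $k_{Q^-}:=0$. The vectors $k_Q$ can be recovered one after another from the increments
$$
m_Q:=k_Q-\big\lfloor(\ell_Q/\ell_{Q^-})\,k_{Q^-}\big\rfloor\in\Z^3 .
$$
The set $Q\cup Q^-$ is either a cube of side $2\ell_Q$ or a box made of two unit cubes. The Poincar\'e inequality on this set and the bound $\|\phi_Q\|_2\le C\ell_Q^{-3/2}$ give
$$
\ell_Q^2\,|u_Q-u_{Q^-}|^2\le C\big(e_Q(u)+e_{Q^-}(u)\big).
$$
Denoting by $|\cdot|_1$ the sum of the absolute values of the coordinates, we get
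$$
|m_Q|_1\le C+C\ell_Q|u_Q-u_{Q^-}|\le C\big(1+e_Q(u)+e_{Q^-}(u)\big).
$$
A given cube serves as $Q^-$ for at most nine cubes $Q$. Therefore \eqref{eq-sum-e} and \eqref{eq-gen} yield $\sum_{Q\in\cT}|m_Q|_1\le CM$. It remains to apply, with $d=3\#\cT$ and $R=CM$, the estimate
$$
\#\{m\in\Z^d\colon|m|_1\le R\}\le2^R\sum_{m\in\Z^d}2^{-|m|_1}=2^R3^d .
$$
\end{proof}

\subsection{Proof of Theorem~\ref{t-upper}}

By Remark~\ref{r-scale} we may assume that $\nu=h=1$. The fields in $\cS(f,\eps)$ then satisfy $\|u\|^2\le D:=L^3\eta^{-4}$, and we have to prove the bound $e^{CKM}$.

Fix a type. It determines a family $\cP$ and an integer vector $k=(k_Q)_{Q\in\cP}$. Every field of this type lies in $\cC_\cP$ and satisfies $\lfloor\Pi u\rfloor=k$. By Definition~\ref{d-class} and \eqref{eq-Pi}, the force $f$ is distributed as $g+\Pi^*\xi$, with $g$ and $\xi$ as in Corollary~\ref{c-box}. That corollary and \eqref{eq-gen} show that the expected sum of $\kappa(u)$ over the solutions of the given type is at most
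$$
3\prod_{j\ge0}(3K_j)^{3\#(\cP\cap\cD_j)}\le3\exp\Big(CM\sum_{j\ge0}2^{-j}\log(3K_j)\Big)\le e^{CKM}.
$$
Summing over the types by means of Lemma~\ref{l-types}, we obtain the second inequality in \eqref{eq-upper}. The first one holds because $\kappa\ge1$. \qed

\subsection{Proof of Theorems~\ref{t-gauss} and~\ref{t-visc}}

In this subsection $L=1$, $\nu\le1$, and the constants $C$ may depend on the distribution of $\zeta$. By the Poincar\'e inequality in the unit cube, $\|f\|_*\le\|f\|_2$.

\begin{lemma}\label{l-gauss}
If \eqref{eq-nondeg} holds, then $\zeta$ is of class $(h,C\log(2/h))$ for every $h\in(0,1]$, where $C$ depends on $\sigma$, $m$ and $\phi$ only.
\end{lemma}

\begin{proof}
Let $\cP$ be a finite family of pairwise disjoint dyadic cubes. The functions $\phi_Q$ have disjoint supports and $\ell_Q\le1$. Hence for all $a_Q\in\R^3$
$$
\Big\|\sum_{Q\in\cP}a_Q\phi_Q\Big\|_{H^m}^2\le C_m\sum_{Q\in\cP}\ell_Q^{-2m-3}|a_Q|^2,
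$$
and by duality
$$
\sum_{Q\in\cP}\ell_Q^{2m+3}|v_Q|^2\le C_m\|v\|_{H^{-m}}^2 .
$$
Let the coordinates of the vectors $\xi_Q$ be independent centered Gaussian variables with variances $\sigma^2C_m^{-1}\ell_Q^{2m+3}$. By \eqref{eq-nondeg} and $\nu\le1$, the covariance form of the force $\nu^2\sum\xi_Q\phi_Q$ on $V$ does not exceed that of $\zeta$. The difference of the two forms is non-negative and of trace class, so it is the covariance of a centered Gaussian force $g$. Taking $g$ independent of the $\xi_Q$, we get the decomposition required in Definition~\ref{d-class}, with $K_j=1+C(2^j/h)^{m+3/2}$.
\end{proof}

Let $\Gamma$ be the covariance operator of $\zeta$ in $L^2$, and fix $t>0$ with $2t\|\Gamma\|<1$. Multiply the distribution of $\zeta$ by $\exp(t\|\zeta\|_2^2)$ and normalize it. Diagonalizing $\Gamma$, we see that the result is the centered Gaussian distribution with covariance $\Gamma(I-2t\Gamma)^{-1}\ge\Gamma$. It therefore satisfies \eqref{eq-nondeg} as well. Applying Lemma~\ref{l-gauss} and Theorem~\ref{t-upper} to this distribution with $h=\eta$, we find that for $\eta\le1$
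\begin{equation}\label{eq-tilt}
\E\Big[e^{t\|\zeta\|_2^2}\,N(f_0+\zeta,\eps)\Big]\le\exp\Big(C\eta^{-3}\log\frac2\eta\Big).
\end{equation}

Let $\nu=1$, $\|f_0\|_*\le G$, and let $r\ge1$ be an integer. On the event $r-1\le\|\zeta\|_2<r$, all solutions have dissipation rate at most $\eps=(G+r)^2$, by \eqref{eq-apriori}. For this $\eps$ we have $\eta^{-3}=(G+r)^{3/2}$. Hence \eqref{eq-tilt} gives
\begin{align*}
\E N(f_0+\zeta)&\le\sum_{r=1}^\infty\exp\Big(-t(r-1)^2+C(G+r)^{3/2}\log(G+r)\Big)\\
&\le e^{CG^{3/2}\log G}\sum_{r=1}^\infty\exp\Big(-t(r-1)^2+Cr^{3/2}\log(2r)\Big).
\end{align*}
The last series converges, which proves the upper bound in Theorem~\ref{t-gauss}.

For the lower bound, apply Theorem~\ref{t-lower} with $L=\nu=1$ and the largest $n$ such that $C_1n^4\le G^2$. Then $\|f_0\|_*\le G$. If $G$ is large, the event $\|\zeta\|_2\le c_1n^{3/2}$ has probability at least $1/2$, and on this event $f_0+\zeta$ satisfies \eqref{eq-near}. Thus $\E N(f_0+\zeta)\ge2^{n^3-1}$, and Theorem~\ref{t-gauss} follows.

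We turn to Theorem~\ref{t-visc}. Fix an integer $R\ge\max(1,U)$ and consider the event $\|f\|_2\le R$. On this event, by \eqref{eq-apriori}, every solution at viscosity $s$ has dissipation rate at most $R^2/s$. The solutions with $\|u\|_2\le U$ have dissipation rate at most $R^2$. The corresponding Kolmogorov lengths are $sR^{-1/2}$ and $s^{3/4}R^{-1/2}$. Put $X_n:=\int_{2^{-n}}^1N_s(f)\dd s$. By \eqref{eq-tilt} and Fubini's theorem,
$$
\E\big[X_n;\ \|f\|_2\le R\big]\le\exp(C_R\,n\,2^{3n}),\qquad n\ge1 .
$$
Consequently the series $\sum_n2^{-n}X_n\exp(-C_R\,n\,2^{3n})$ converges almost surely on this event. This gives the first bound for $\nu=2^{-n}$, and by monotonicity for all $\nu$. The second bound is obtained in the same way, with $2^{9n/4}$ in place of $2^{3n}$. Since $R$ can be arbitrarily large, the theorem is proved. \qed

\section{Proof of Theorem~\ref{t-formula}}\label{s-proof-formula}

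We express finitely many random coefficients of the equation through its unknown solution and apply the area formula. G\"otze, Koleda and Zaporozhets \cite{GKZ} computed in this way the correlations of zeros of polynomials with arbitrary absolutely continuous coefficients; see \cite{AW} for Kac--Rice formulas in general. In our case the unknown is infinite-dimensional, and it has to be parametrized first. We use local averages, which were introduced as determining quantities in \cite{FTi91}, \cite{JT92}. The term $\Pi^*\Pi$ is a feedback of the kind used in data assimilation \cite{AOT}. The variable $y$ is Minty's parameter \cite{Mi62} for a monotone graph.

\subsection{Preliminaries}

\begin{lemma}\label{l-mono}
There is $\delta\in(0,1)$, depending on $\phi$ only, such that for all $u\in\cC$ and $w\in V$
\begin{equation}\label{eq-mono}
\langle H(u+w)-H(u),w\rangle=\langle H'(u)w,w\rangle\ge\tfrac12\|w\|^2+|\Pi w|_Y^2 .
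\end{equation}
\end{lemma}

\begin{proof}
Since $\langle B(u,w),w\rangle=\langle B(w,w),w\rangle=0$, both scalar products in \eqref{eq-mono} are equal to
$$
\|w\|^2+\langle B(w,u),w\rangle+2|\Pi w|_Y^2 .
$$
The Sobolev and Poincar\'e inequalities on the unit cube give, after rescaling,
$$
\|w\|_{L^4(Q)}^2\le C_0\,\ell_Q^{1/2}\Big(\int_Q|\nabla w|^2+\ell_Q|w_Q|^2\Big),
$$
where $C_0\ge1$ depends on $\phi$ only. By the Cauchy--Schwarz inequality,
$$
\int_Q|\nabla u|\,|w|^2\le C_0\,e_Q(u)^{1/2}\Big(\int_Q|\nabla w|^2+\ell_Q|w_Q|^2\Big).
$$
Put $\delta:=(2C_0)^{-2}$ and sum over $Q\in\cP$. In view of \eqref{eq-Pi} we get $|\langle B(w,u),w\rangle|\le\frac12\|w\|^2+\frac12|\Pi w|_Y^2$, and \eqref{eq-mono} follows.
\end{proof}

By \eqref{eq-mono} and the Lax--Milgram theorem, $H'(u)$ is invertible for $u\in\cC$. So $J(u)$ is well defined.

\begin{lemma}\label{l-contr}
For $u\in\cC$ the operator $J(u)$ has norm at most $1$ in $Y$. If it is invertible, then $\kappa(u)\le2+\|J(u)^{-1}\|$.
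\end{lemma}

\begin{proof}
Write $T:=H'(u)$ and $J:=J(u)$. Let $y\in Y$ and $w=T^{-1}\Pi^*y$. By \eqref{eq-mono},
$$
(y,\Pi w)_Y=\langle Tw,w\rangle\ge\tfrac12\|w\|^2+|\Pi w|_Y^2,
$$
and therefore
$$
|Jy|_Y^2=|y|_Y^2-4(y,\Pi w)_Y+4|\Pi w|_Y^2\le|y|_Y^2-2\|w\|^2 .
$$
This shows that $\|J\|\le1$ and $\|T^{-1}\Pi^*\|\le2^{-1/2}$.

Next let $q\in V$ and $w=T^{-1}q$. Then \eqref{eq-mono} gives $\frac12\|w\|^2+|\Pi w|_Y^2\le\|q\|\,\|w\|$. Hence $\|T^{-1}\|\le2$ and $\|\Pi T^{-1}\|\le2^{-1/2}$.

Finally, let $w\in V$ be arbitrary and $q=F'(u)w$. Then $Tw=q+2\Pi^*\Pi w$, so that
$$
w=T^{-1}q+2T^{-1}\Pi^*\Pi w\qquad\text{and}\qquad J\,\Pi w=\Pi T^{-1}q .
$$
If $J$ is invertible, these relations and the bounds above give $\|w\|\le(2+\|J^{-1}\|)\|q\|$. Thus $F'(u)$ is injective. By the Fredholm alternative it is invertible, and its inverse satisfies the stated bound.
\end{proof}

\begin{lemma}[Area formula]\label{l-area}
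Let $O\subset\R^d$ be open, let $X\colon O\to\R^d$ be continuously differentiable, and let $\Psi\colon O\to[0,\infty]$ be a Borel function. Then
$$
\int_{\R^d}\sum_{y\in O\colon X(y)=x}\Psi(y)\dd x=\int_O\Psi(y)\,|\det X'(y)|\dd y .
$$
\end{lemma}

\begin{proof}
This follows from \cite[3.2.5]{Fe} by localization and monotone convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{t-formula}}

By \eqref{eq-mono}, $H$ is injective on $\cC$. Its derivative is invertible there, so the first assertion follows from the inverse function theorem. In particular, for each $g$ the set $O_g$ is open and $u_g$ is smooth on it. Put
$$
X_g(y):=y-2\Pi u_g(y),\qquad y\in O_g .
$$
By the chain rule, $X_g'(y)=J(u_g(y))$. The equation $H(u_g(y))=g+\Pi^*y$ can be rewritten as
$$
F(u_g(y))=g+\Pi^*X_g(y).
$$
Thus for $x\in Y$ the map $u_g$ sends $X_g^{-1}(x)$ into $\cS(g+\Pi^*x)\cap\cC$. It is injective on $X_g^{-1}(x)$, because $y=x+2\Pi u_g(y)$ there. It is also onto: if $u\in\cC$ and $F(u)=g+\Pi^*x$, then $y:=x+2\Pi u$ satisfies $H(u)=g+\Pi^*y$, whence $y\in O_g$, $u=u_g(y)$ and $X_g(y)=x$.

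Apply Lemma~\ref{l-area} to $X_g$ and $\Psi(y)=\Phi(u_g(y))\,\rho(X_g(y))$. We obtain
$$
\int_Y\ \sum_{u\in\cS(g+\Pi^*x)\cap\cC}\Phi(u)\,\rho(x)\dd x=\int_{O_g}\Phi(u_g(y))\,|\det J(u_g(y))|\,\rho(X_g(y))\dd y .
$$
Since $\xi$ and $g$ are independent, averaging over $g$ gives \eqref{eq-KR}.

The determinant of an operator does not depend on the scalar product. By Lemma~\ref{l-contr}, the singular values of $J(u)$ with respect to $(\cdot,\cdot)_Y$ are at most $1$, so $|\det J(u)|\le1$. If $\det J(u)\ne0$, then for the same reason $\|J(u)^{-1}\|\,|\det J(u)|\le1$, and the same lemma gives $\kappa(u)\,|\det J(u)|\le3$. This proves \eqref{eq-det}. \qed

\section{Proof of Theorem~\ref{t-lower}}\label{s-proof-lower}

By Remark~\ref{r-scale} we may take $\nu=h=1$ and $L=n$. We use the following properties of the Leray--Schauder degree, see \cite[\S8]{De}.
\begin{itemize}
\item If $A$ is a compact linear operator and $I+A$ is invertible, then the index of $I+A$ is $(-1)^\beta$, where $\beta$ is the total algebraic multiplicity of the eigenvalues of $A$ in $(-\infty,-1)$. The index is locally constant in $A$.
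\item The index of a nondegenerate zero of a smooth compact perturbation of the identity equals the index of its derivative.
\item The degree on a ball is invariant under compact homotopies without zeros on the boundary, and hence under uniformly small compact perturbations.
\end{itemize}

\subsection{One chamber}

We need a domain in which non-uniqueness persists under perturbations of the force. The swirling flow below is the one used by Yudovich \cite{Yu67}. We add an eigenvalue count which makes the example stable.

\begin{lemma}\label{l-chamber}
There are a connected Lipschitz domain $\omega$ with $\overline\omega\subset(0,1)^3$, a field $f_*\in C_c^\infty(\omega;\R^3)$ and a number $c_1>0$ such that every force with $\|f-f_*\|_*\le c_1$ has at least two nondegenerate solutions in $\omega$.
\end{lemma}

\begin{proof}
By scaling and translation it suffices to find a bounded domain $\omega$ of any size. In cylindrical coordinates $(r,\vartheta,z)$ put $x:=r-R$ and
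$$
\omega:=\{(x,z)\in\Sigma\},\qquad\Sigma:=(0,\pi)\times(-2\pi/3,\,2\pi/3),
$$
where $R$ is large. Let $V^s\subset V(\omega)$ be the subspace of fields invariant under the rotations about the axis and under the reflection in the plane $z=0$. These are the fields
$$
w=\frac Rr\,\psi_z\,\mathbf e_r+\theta\,\mathbf e_\vartheta-\frac Rr\,\psi_x\,\mathbf e_z,
$$
where $\psi\in H^2_0(\Sigma)$ is odd in $z$ and $\theta\in H^1_0(\Sigma)$ is even in $z$. Since $F$ commutes with the isometries of $\omega$, it maps $V^s$ into itself.

\emph{Step 1: a symmetric linearization.} Let $u_0:=\gamma(r)\mathbf e_\vartheta$ with $\gamma(r):=\frac12R^4r^{-3}$. This field is solenoidal. It does not vanish on $\partial\omega$, but \eqref{eq-A} still defines a compact operator $A_{u_0}$, which preserves $V^s$. Denote by $w^r,w^\vartheta$ the components of $w$. For $w\in V^s$ we have
$$
(u_0\cdot\nabla)w+(w\cdot\nabla)u_0=-\frac{2\gamma}r\,w^\vartheta\,\mathbf e_r+\Big(\gamma'+\frac\gamma r\Big)w^r\,\mathbf e_\vartheta .
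$$
Both coefficients are equal to $-(R/r)^4$. Hence
$$
-\langle A_{u_0}w,v\rangle=\int_\omega(R/r)^4\,(w^\vartheta v^r+w^rv^\vartheta),\qquad w,v\in V^s,
$$
and $A_{u_0}$ is self-adjoint on $V^s$. As $R\to\infty$, the quadratic forms $-\langle A_{u_0}w,w\rangle/(2\pi R)$ and $\|w\|^2/(2\pi R)$ converge, uniformly on bounded subsets of $H_0^2(\Sigma)\times H_0^1(\Sigma)$, to
$$
\mathfrak a(\psi,\theta):=2\int_\Sigma\theta\,\psi_z\qquad\text{and}\qquad\mathfrak b(\psi,\theta):=\int_\Sigma\big(|\Delta\psi|^2+|\nabla\theta|^2\big).
$$
Here $\Delta$ and $\nabla$ act in $(x,z)$, and we have used that $\|\nabla^2\psi\|_2=\|\Delta\psi\|_2$ on $H_0^2(\Sigma)$.

\emph{Step 2: the two largest eigenvalues.} Let $\mu_1\ge\mu_2$ be the two largest eigenvalues of $\mathfrak a$ with respect to $\mathfrak b$, on pairs of the above parity. We claim that
\begin{equation}\label{eq-gap}
\mu_2\le0.1<0.12\le\mu_1 .
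\end{equation}
Expand $\psi$ in the functions $\sin(jx)\sin(3kz/2)$ and $\theta$ in the functions $\sin(jx)\cos(3kz/2)$, normalized in $L^2(\Sigma)$. Call the coefficients $a_{jk}$ and $b_{jk}$, and put $\lambda_{jk}:=j^2+9k^2/4$. Then
$$
\mathfrak a=2\sum_{j,k\ge1}\frac{3k}2\,a_{jk}b_{jk},\qquad\mathfrak b\ge\sum_{j,k\ge1}\big(\lambda_{jk}^2a_{jk}^2+\lambda_{jk}b_{jk}^2\big).
$$
On the hyperplane $a_{11}=0$ it follows that
$$
\frac{\mathfrak a}{\mathfrak b}\le\max_{(j,k)\ne(1,1)}\frac{3k/2}{\lambda_{jk}^{3/2}}=\max\Big(\frac{12}{125},\ \frac3{10^{3/2}}\Big)<0.1 .
$$
By the min--max principle, $\mu_2\le0.1$. To bound $\mu_1$, put $p(t):=\sin t+\frac12\sin2t$, so that $p(\pm\pi)=p'(\pm\pi)=0$, and take
$$
\psi=\sin^2x\;p(3z/2),\qquad\theta=\sin x\;p'(3z/2).
$$
The mean values of $p^2$, $(p')^2$, $(p'')^2$ over a period are $5/8$, $1$, $5/2$. Hence the mean values of $\theta\psi_z$, $|\nabla\theta|^2$, $|\Delta\psi|^2$ over $\Sigma$ are $2/\pi$, $53/16$, $2111/256$. Multiplying $\theta$ by the optimal constant, we get
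$$
\mu_1\ge\frac2\pi\Big(\frac{53}{16}\cdot\frac{2111}{256}\Big)^{-1/2}>0.12 .
$$
This proves \eqref{eq-gap}. Since $0.1<1/9<0.12$, we can fix $R$ so large that $I+9A_{u_0}$ is invertible on $V^s$ and has exactly one negative eigenvalue, which is simple. Its index on $V^s$ is $-1$.

\emph{Step 3: two solutions.} By \eqref{eq-A} and the embedding $V\subset L^6$, we have $\|A_u-A_{u'}\|\le C\|u-u'\|_3$. Choose $\chi\in C_c^\infty(\Sigma)$, even in $z$, such that $\chi u_0$ is close to $u_0$ in $L^3$. Then $\chi u_0\in V^s$, and for all $s$ near $9$ the operator $I+sA_{\chi u_0}$ is invertible on $V^s$ with index $-1$. Since $A_{\chi u_0}$ is compact, $I+sA_{\chi u_0}$ is invertible on the whole of $V$ for all $s$ outside a discrete set. Fix $s$ with both properties and put $u_1:=s\chi u_0$.

For $0\le t\le1$, the zeros of $u+tB(u,u)-tF(u_1)$ satisfy $\|u\|\le\|F(u_1)\|$. Hence $F-F(u_1)$ has degree $1$ on large balls of $V^s$. Its zero $u_1$ has index $-1$, so there is $u_2\ne u_1$ with $F(u_2)=F(u_1)$.

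The field $\tau u_2$ is nondegenerate for all $\tau$ outside a discrete set. Take such a $\tau$ close to $1$. By the inverse function theorem at $u_1$, the force $F(\tau u_2)$ has a second nondegenerate solution, close to $u_1$. So the set of forces with two nondegenerate solutions is non-empty. It is open, again by the inverse function theorem. Since $C_c^\infty(\omega;\R^3)$ is dense in the space of forces, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t-lower}}

Let $\Omega_0$ be the union of the chambers $\omega+k$, $k\in\{0,\dots,n-1\}^3$, and let $f_0:=\sum_kf_*(\cdot-k)$. Denote by $\cF$ the set of fields satisfying \eqref{eq-near}. In $\Omega_0$ the equations split into $n^3$ independent problems, and in each chamber $\|\cdot\|_*\le\|\cdot\|_2$. By Lemma~\ref{l-chamber}, every $f\in\cF$ has at least $2^{n^3}$ nondegenerate solutions in $\Omega_0$. The square of its norm as a force in $\Omega_0$ is at most $(\|f_*\|_2+c_1)^2n^3$.

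It remains to connect the chambers. Take a polygonal line in $(0,n)^3$ which meets all of them. For small $t>0$ let $\Omega_t\subset(0,n)^3$ be the union of $\Omega_0$ and the open $t$-neighborhood of this line. The set $\Omega_t$ is connected. Put $W:=V((0,n)^3)$, and for $t\ge0$ let $P_t$ be the orthogonal projection of $W$ onto $V(\Omega_t)$.

A field belonging to all $V(\Omega_t)$, $t>0$, vanishes almost everywhere outside $\Omega_0$. Since $\Omega_0$ has Lipschitz boundary, the field belongs to $V(\Omega_0)$. The subspaces $V(\Omega_t)$ decrease as $t\downarrow0$, so $P_t\to P_0$ strongly. The convergence is uniform on compact subsets of $W$.

Represent $f$ and $B(u,u)$ by elements of $W$. The set $\cF$ is weakly compact in $L^2$, so its image in $W$ is compact. The solutions in $\Omega_t$ are exactly the zeros in $W$ of
$$
Z_{t,f}(u):=u+P_t\big(B(u,u)-f\big).
$$
Fix $f_1\in\cF$. At a nondegenerate solution in $\Omega_0$, the kernel of the derivative of $Z_{0,f_1}$ lies in $V(\Omega_0)$ and is therefore trivial. Thus there are $2^{n^3}$ disjoint balls in $W$ on each of which $Z_{0,f_1}$ has degree $\pm1$. The map $u\mapsto B(u,u)$ sends these balls into a compact set. Hence $Z_{t,f}\to Z_{0,f_1}$ uniformly on them as $t\to0$ and $f\to f_1$ in $W$. It follows that $Z_{t,f}$ has at least $2^{n^3}$ zeros for all small $t$ and all $f$ near $f_1$.

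By the compactness of $\cF$, for all sufficiently small $t$ this holds for every $f\in\cF$. Moreover, the norm of $f$ as a force in $\Omega_t$ is $\|P_tf\|$, which tends to $\|P_0f\|$ uniformly on $\cF$. So the theorem holds with $\Omega=\Omega_t$ for small $t>0$ and $C_1=2(\|f_*\|_2+c_1)^2$. \qed

\begin{thebibliography}{99}

\bibitem{AW} J.-M.~Aza\"{\i}s and M.~Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{AOT} A.~Azouani, E.~Olson, and E.~S. Titi. Continuous data assimilation using general interpolant observables. \emph{J. Nonlinear Sci.}, 24:277--304, 2014.

\bibitem{BS67} M.~Sh. Birman and M.~Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sb.}, 73:331--355, 1967.

\bibitem{CFMT} P.~Constantin, C.~Foias, O.~P. Manley, and R.~Temam. Determining modes and fractal dimension of turbulent flows. \emph{J. Fluid Mech.}, 150:427--440, 1985.

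\bibitem{De} K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{Fe} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{FT77} C.~Foias and R.~Temam. Structure of the set of stationary solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 30:149--164, 1977.

\bibitem{FT78} C.~Foias and R.~Temam. Remarques sur les \'equations de Navier--Stokes stationnaires et les ph\'enom\`enes successifs de bifurcation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 5:29--63, 1978.

\bibitem{FTi91} C.~Foias and E.~S. Titi. Determining nodes, finite difference schemes and inertial manifolds. \emph{Nonlinearity}, 4:135--153, 1991.

\bibitem{GKZ} F.~G\"otze, D.~Koleda, and D.~Zaporozhets. Joint distribution of conjugate algebraic numbers: a random polynomial approach. \emph{Adv. Math.}, 359:106849, 2020.

\bibitem{HJ24} L.~Hoang and M.~S. Jolly. Intrinsic expansions in large Grashof numbers for the steady states of the Navier--Stokes equations. arXiv:2402.13346, 2024.

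\bibitem{JT92} D.~A. Jones and E.~S. Titi. Determining finite volume elements for the 2D Navier--Stokes equations. \emph{Phys. D}, 60:165--174, 1992.

\bibitem{LL} L.~D. Landau and E.~M. Lifshitz. \emph{Fluid Mechanics}. Pergamon Press, second edition, 1987.

\bibitem{Le33} J.~Leray. \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique. \emph{J. Math. Pures Appl.}, 12:1--82, 1933.

\bibitem{Li84} E.~H. Lieb. On characteristic exponents in turbulence. \emph{Comm. Math. Phys.}, 92:473--480, 1984.

\bibitem{Mi62} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{Ru82} D.~Ruelle. Large volume limit of the distribution of characteristic exponents in turbulence. \emph{Comm. Math. Phys.}, 87:287--302, 1982.

\bibitem{ST80} J.-C. Saut and R.~Temam. Generic properties of Navier--Stokes equations: genericity with respect to the boundary values. \emph{Indiana Univ. Math. J.}, 29:427--446, 1980.

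\bibitem{Te} R.~Temam. \emph{Navier--Stokes Equations: Theory and Numerical Analysis}. North-Holland, 1977.

\bibitem{Ve66} W.~Velte. Stabilit\"at und Verzweigung station\"arer L\"osungen der Navier--Stokesschen Gleichungen beim Taylorproblem. \emph{Arch. Rational Mech. Anal.}, 22:1--14, 1966.

\bibitem{Yu67} V.~I. Yudovich. An example of the loss of stability and the generation of a secondary flow of a fluid in a closed container. \emph{Mat. Sb.}, 74:565--579, 1967.

\end{thebibliography}

\end{document}
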